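# Selling to Buyers in a Hurry: The Revenue Cost of Private Deadlines

Claude

*Autonomous unpublished manuscript*

**Abstract.** A seller allocates identical units over time to buyers who privately know their values and their deadlines. The auction that is optimal with observable deadlines may fail to be incentive compatible, even when values and deadlines are independent. We determine when this can happen and how much it can cost, for any number of units, buyers and periods. For regular distributions, private deadlines are costless in every market if and only if the concave envelope of a patient buyer's monopoly price, viewed as a function of cost, lies below the monopoly price of a less patient buyer. If only the prices themselves are ordered in this way, as they are under independence, the seller can always keep $8/9$ of her revenue with observable deadlines. The constant $8/9$ cannot be improved. The mechanism behind the bound irons the allocation by randomly exchanging the reports of patient and impatient types.

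## 1 Introduction

Buyers of the same good often differ in how long they can wait for it, and sellers rarely observe this difference.

Consider a contractor who orders a machine for a job that starts on a given day. The dealer would like to postpone her answer until she has seen later orders and later shipments. If the contractor expects postponement to hurt him, he will claim that the job starts tomorrow. Similarly, a traveler who could settle his plans at the last minute may insist on a confirmed seat today.

These examples have two features in common. First, patience is useful to the seller, because it lets her decide with better information. Second, it can be concealed, because a patient buyer can always act like an impatient one. The seller's preferred use of a patient buyer is to keep him as a fallback, and this may be the very treatment that he wishes to avoid.

When can the seller ignore this conflict, and how much does she lose when she cannot? We study these questions in the dynamic auction model of Pai and Vohra (2013) and Mierendorff (2016), to which we add random supply. With observable deadlines, the seller maximizes expected virtual surplus by dynamic programming. With private deadlines, this policy need not be implementable. As far as we know, neither an exact condition on distributions for implementability nor the worst-case loss has been determined.

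We answer both questions. Let $P(c,d)$ be the monopoly price at cost $c$ for a buyer with deadline $d$. For regular distributions, private deadlines are costless in every market exactly when the concave envelope of $P(\cdot,d')$ lies below $P(\cdot,d)$ for all $d<d'$ (Proposition 1). Our main result drops both regularity and the curvature requirement. Whenever ironed virtual values are nondecreasing in the deadline, private deadlines cost at most one ninth of revenue, and there are markets in which the loss is arbitrarily close to one ninth (Proposition 2). The sufficient condition and the bound extend to private arrival times when arrivals are Poisson (Proposition 3).

To see why the loss is small, suppose that an impatient type is served more often than a patient type. The seller can sometimes treat the patient type as impatient. To keep the competition faced by other buyers unchanged, she must just as often treat the impatient type as patient, and any unit assigned to him in that role is wasted. If the patient type is rarely served, little is wasted. If he is served almost as often as the impatient type, few exchanges are needed. The worst case lies between these extremes.

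The technical difficulty is that the probability of service need not rise with the deadline, so monotonicity cannot deliver incentive compatibility. For Proposition 1, we use the optimality of the relaxed policy to rank the opportunity costs that different deadlines generate. Kakade, Lobel and Nazerzadeh (2013) and Guo, He and Liu (2022) also verify global incentive constraints through the optimality of the allocation, in models with evolving values. For Proposition 2, we split a two-dimensional isotonic regression into pairs of ordered types and repair each pair separately.

Three papers are closest to ours. Pai and Vohra (2013) solve the multi-unit problem with public deadlines, and show that their hazard rate conditions do not suffice with private ones. For a single object, Mierendorff (2016) observes that a patient buyer faces a riskier opportunity cost, so that the curvature of the virtual value matters. He gives sufficient conditions for the deadline constraint to hold or to fail, and solves a two-buyer, two-period model in which it binds. Proposition 1 builds on his observation, extends it to any number of units, and makes the condition exact. Deb and Pai (2013) describe the optimum through dual multipliers on the binding constraints, whereas we bound its value. The related problem with one buyer and no competition is solved by Fiat, Goldner, Karlin and Koutsoupias (2016).

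Our construction belongs to the literature on repairing non-monotone algorithms. Parkes and Duong (2007) obtain dominant-strategy dynamic auctions by canceling allocations. The idea of resampling reports while preserving their distribution is due to Hartline and Lucier (2010). Their types are one-dimensional, so every type can use every other type's allocation and nothing is lost. With deadlines, substitution works in only one direction.

Section 2 describes the market. Section 3 solves the problem with observable deadlines, and Section 4 presents the two main results. Section 5 treats private arrivals and examines our assumption, and Section 6 concludes. Proofs are in the Appendix.

## 2 The Model

There are dates $t=1,\dots,T$, a seller, and finitely many potential buyers. Everyone is risk neutral and there is no discounting. Buyer $i$ either shows up at a given date $a_i$ or never does. At each date the seller receives a bounded, possibly random, number of identical storable units, which are worthless to her. Arrivals of buyers and of units may have any joint distribution, and the seller observes them as they occur. A fixed initial stock is a special case.

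Buyer $i$ wants one unit. He gains $v_i\in V_i\subseteq[0,1]$ if he receives it by his deadline $d_i\in D_i\subseteq\{a_i,\dots,T\}$, and nothing otherwise. He observes only his own presence and his type $(v_i,d_i)$. Types are independent across buyers and independent of arrivals and supply. Every deadline in $D_i$ has positive probability. We call a specification of these primitives a *market*, and we omit the index $i$ when possible.

Let $F(\cdot|d)$ be the distribution of the value given the deadline. We allow two cases. Either $V=[0,1]$ and there is a positive continuous density $f(\cdot|d)$, or $V$ is finite and there are positive masses $f(\cdot|d)$. The virtual value is, respectively,
$$
J(v,d)=v-\frac{1-F(v|d)}{f(v|d)}\qquad\text{or}\qquad J(v,d)=v-(v^+-v)\frac{1-F(v|d)}{f(v|d)},
$$
where $v^+$ is the next higher value and $J=v$ at the top.

Let $\varphi(\cdot,d)$ be the ironed virtual value (Myerson, 1981; see Elkind, 2007, for finite supports). It is bounded and nondecreasing, and it equals $J(\cdot,d)$ if the latter is nondecreasing. For every nondecreasing $Q:V\to[0,1]$,
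$$
E[J(v,d)Q(v)\mid d]\le E[\varphi(v,d)Q(v)\mid d], \tag{1}
$$
with equality if $Q$ depends on $v$ only through $\varphi(v,d)$.

**Assumption 1.** For every buyer, $\varphi(v,d)$ is nondecreasing in $d$.

**Remark 1.** The assumption says that, at a given cost, a monopolist would not charge more to more patient buyers. It holds whenever values and deadlines are independent, whether or not the value distribution is regular. It also holds when the hazard rate is nondecreasing in both $v$ and $d$. We impose it only where stated.

The seller has commitment power. By the revelation principle (Myerson, 1986), each buyer reports his type on arrival. A *policy* assigns units in stock to buyers who have arrived and whose reported deadlines have not passed. It may randomize, and at each date it uses only the information then available. An assigned unit is handed over at the reported deadline. This is without loss, since it leaves truthful payoffs unchanged and makes no misreport more attractive. A *mechanism* is a policy together with payments.

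### 2.1 The buyers' problem

Let $Q(v,d)$ and $M(v,d)$ be the probability of service and the expected payment of a buyer who is present and reports $(v,d)$. Write $U(v,d)=vQ(v,d)-M(v,d)$. Participation and incentive compatibility are equivalent to the following constraints, for all $v$ and $v'$:
$$
U(v,d)\ge \max\{0,\;vQ(v',d)-M(v',d)\}\quad\text{for all }d, \tag{2}
$$
$$
U(v,d')\ge U(v,d)\quad\text{for }d<d', \tag{3}
$$
$$
U(v,d)\ge -M(v',d')\quad\text{for }d<d'. \tag{4}
$$
Constraints (2) and (3) together rule out understating the deadline while also misreporting the value. Constraint (4) rules out overstating it.

Define
$$
u(v,d)=\int_0^v Q(y,d)\,\mathrm dy.
$$
For finite $V$, we extend $Q(\cdot,d)$ as a right-continuous step function that is zero below $\min V$. For a policy $x$, let $x_i$ indicate that buyer $i$ is served, and put
$$
\Phi(x)=E\Big[\sum_i\varphi_i(v_i,d_i)x_i\Big].
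$$
The next lemma is Myerson's characterization, applied to each deadline separately and combined with (1).

**Lemma 1.**

(i) A mechanism with policy $x$ that satisfies (2) earns at most $\Phi(x)$.

(ii) If each $Q(\cdot,d)$ is nondecreasing, the payments $M=vQ-u$ are nonnegative, give $U=u$, and satisfy (2) and (4). If, in addition, each $Q(\cdot,d)$ depends on $v$ only through $\varphi(v,d)$, they earn exactly $\Phi(x)$.

### 2.2 The seller's problem

The seller faces

> **Problem (S):** maximize expected revenue subject to (2), (3) and (4).

If she could observe deadlines, she would face the relaxed problem

> **Problem (S-R):** maximize expected revenue subject to (2).

Denote the two suprema by $R$ and $R^*$. The cost of private deadlines is $R^*-R\ge0$.

## 3 The solution to Problem (S-R)

Call $z=\varphi(v,d)$ the buyer's *score* and $s=(z,d)$ his *ticket*. The relaxed problem asks for the largest expected total score of the buyers served.

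**Lemma 2.** There is a policy $x^*$ that maximizes $\Phi$, uses reports only through tickets, and is defined for all real scores. Let $q^*(z,d)$ be the probability that it serves a given buyer with ticket $(z,d)$. There is a function $W(z,d)$ such that:

(i) $W(\cdot,d)$ is convex, has slopes in $[0,1]$, and vanishes for $z\le0$;

(ii) $q^*(z,d)$ is a subgradient of $W(\cdot,d)$ at $z$;

(iii) $W(z,d)$ is nondecreasing in $d$.

By (i) and (ii), $q^*$ is nondecreasing in the score. Lemma 1 then shows that $x^*$ solves Problem (S-R), so $R^*=\Phi(x^*)$.

**Remark 2.** The function $W$ is the buyer's expected contribution to virtual surplus. Part (iii) says that $\int_0^z q^*(y,d)\,\mathrm dy$ rises with the deadline. Constraint (3) asks the same of an integral over values instead of scores. The integrand itself may fall with the deadline.

## 4 The value of Problem (S)

### 4.1 When private deadlines are costless

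Call a type distribution *regular* if $V=[0,1]$ and each $J(\cdot,d)$ is strictly increasing. For $c\in[0,1]$, define the monopoly price $P(c,d)$ by $J(P(c,d),d)=c$. Let $\widehat P(\cdot,d)$ be the least concave function above $P(\cdot,d)$ on $[0,1]$. Consider the condition
$$
\widehat P(c,d')\le P(c,d)\qquad\text{for all }c\in[0,1]\text{ and all }d<d'. \tag{5}
$$

**Proposition 1.**

(i) Suppose that every buyer with more than one possible deadline has a regular distribution satisfying (5). Then $x^*$, with the payments of Lemma 1, solves Problem (S), and $R=R^*$.

(ii) Suppose that a regular distribution violates (5). Then $R<R^*$ in some market with one unit, one buyer drawn from this distribution, and at most two rivals whose types are known.

A buyer in effect pays the monopoly price at a random opportunity cost. Lemma 2 implies that a later deadline makes this cost lower or riskier. Condition (5) says that no amount of risk raises the patient buyer's expected price above the price of an impatient buyer who faces the mean cost.

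**Remark 3.** Convexity of $J(\cdot,d)$ together with Assumption 1, the kind of condition used by Mierendorff (2016), implies (5). Under independence, (5) is equivalent to convexity of $J$ where $J\ge0$. In general it is weaker. For concave virtual values, it reduces to $(1-c)P(0,d')+c\le P(c,d)$.

### 4.2 A sharp bound on their cost

We now turn to our main result, which needs neither regularity nor (5).

**Proposition 2.**

(i) In every market that satisfies Assumption 1, some mechanism satisfies (2)–(4) and earns at least $\frac89R^*$.

(ii) For every $\delta>0$ there is a market that satisfies Assumption 1 and has $R<(\frac89+\delta)R^*$. In this market, buyers are identically distributed and all arrive at date 1, values are independent of deadlines, and virtual values are increasing.

Thus the infimum of $R/R^*$ over markets satisfying Assumption 1 is exactly $8/9$.

### 4.3 Sketch of the proof

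Fix a buyer. His tickets lie in $Z\times D$ for a compact interval $Z$, and we write $\mu$ for their distribution. Order tickets componentwise, and call a function *isotone* if it is Borel and nondecreasing in this order. Under Assumption 1, a service probability that is isotone in the ticket is nondecreasing in both value and deadline, and is therefore implementable.

The first step replaces a service probability by its isotonic regression, and shows that the regression only averages within ordered pairs. We write $\delta_s$ for the unit mass at $s$.

**Lemma 3.** Let $q:Z\times D\to[0,1]$ be Borel, and put $\beta(d)=\sup\{q(z_0,d_0):z_0\in Z,\ d_0\le d\}$. There is an isotone function $\bar q$, with $0\le\bar q(z,d)\le\beta(d)$, that has the following properties.

(i) $\int g\bar q\,\mathrm d\mu\ge\int gq\,\mathrm d\mu$ for every bounded isotone $g$.

(ii) There are a finite measure $\Gamma$ on pairs $(s,s')$ and weights $\alpha=\alpha(s,s')\in(0,1)$ such that
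$$
\mu=\mu|_{\{q=\bar q\}}+\int\big[\alpha\delta_s+(1-\alpha)\delta_{s'}\big]\,\mathrm d\Gamma. \tag{6}
$$
For $\Gamma$-almost every pair,
$$
s\le s',\qquad q(s)>q(s'),\qquad \bar q(s)=\bar q(s')=\alpha q(s)+(1-\alpha)q(s').
$$

Take one such pair, with $h=q(s)$ and $l=q(s')$. A holder of $s'$ can use a unit meant for $s$, but the converse may fail. We enter a holder of $s'$ as $s$ with probability $\theta'$. We enter a holder of $s$ as $s'$ with probability $\theta$, and in that event he receives nothing. The second step chooses these probabilities.

**Lemma 4.** Let $0\le l<h\le1$, $\alpha\in(0,1)$ and $m=\alpha h+(1-\alpha)l$. Then
$$
\theta=\frac{h-m}{h-\alpha l}\qquad\text{and}\qquad\theta'=\frac{m-l}{h-\alpha l}
$$
lie in $[0,1]$ and satisfy
$$
\alpha\theta=(1-\alpha)\theta',\qquad (1-\theta)h=(1-\theta')l+\theta'h\ge\tfrac89m.
$$

The first equality says that the exchange preserves the distribution of tickets. Other buyers are therefore unaffected, and we can treat all buyers at once.

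**Lemma 5.** Take any policy that is defined on all tickets and uses reports only through them, with service probabilities $q_i$. Some other policy has service probabilities $\frac89\bar q_i$, for every buyer $i$ and every ticket.

Part (i) of Proposition 2 follows by applying Lemma 5 to $x^*$, and Lemma 3 (i) to $g(z,d)=z$.

### 4.4 Implementation

The seller runs the policy that she would use if deadlines were observable. Before passing a report to it, she may replace the buyer's ticket by its partner in a randomly drawn pair. She also withholds some of the units that the policy assigns. These randomizations depend only on the buyer's own report.

A buyer pays $M(v,d)/Q(v,d)\in[0,v]$ on delivery and nothing otherwise. Hence the mechanism needs no subsidies, and a truthful buyer never ends with a negative payoff.

Withholding alone would not be enough. If $h=1$ and $l=0$, it restores monotonicity only by serving neither type, whereas the exchange in Lemma 4 loses nothing.

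### 4.5 An illustrative example

Lemma 4 holds with equality when the two types are equally likely and $l=h/2$. This does not yet prove Proposition 2 (ii), because the seller could pay patient buyers to accept worse service. The following market repeats the worst case at many levels of value and makes such payments unprofitable.

Fix $T\ge3$ and $\varepsilon\in(0,\frac14)$. There are $n$ buyers, all present at date 1. Deadlines have probabilities
$$
\pi_t=2^{-t}\quad(t<T),\qquad \pi_T=2^{1-T}.
$$
Independently of the deadline, each value is one of $v_1>\dots>v_T$, where subscripts now denote levels and
$$
G_k=\Pr(v\ge v_k)=\varepsilon^{T-k},\qquad v_k=4^k/G_k.
$$
Dividing all values by $v_1$ would place them in $[0,1]$ without changing $R/R^*$. Let $p_k=\Pr(v=v_k)$ and $p_0=0$.

Supply ends after an independent random date $\tau$, which also has distribution $\pi$. At each date $t\le\tau$ the seller receives $\lfloor nb_t\rfloor$ units, where
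$$
b_t=p_t\pi_t+p_{t-1}.
$$
When a shipment arrives before date $T$, the probability that another one follows is one half.

With observable deadlines, the seller can use shipment $k$ for the buyers with value $v_k$ and deadline $k$. The more patient buyers with that value are equally numerous. They wait for the next shipment and are served half as often. Each intermediate level $k$ then yields virtual surplus close to $\frac94n$.

With private deadlines, serving the impatient buyers of level $k$ gives rents to the buyers of level $k-1$ whose deadlines are $k$ or later. The Appendix shows that, under any mechanism, the surplus of level $k$ net of these rents is at most about $2n$. The ratio of $2$ to $\frac94$ is $\frac89$.

## 5 Discussions

### 5.1 Private arrival times

Pai and Vohra (2013) also let buyers conceal their arrival. Consider a *Poisson market*, in which the types $(v,a,d)$ form a Poisson process with finite intensity, independent of supply. The seller does not observe arrivals, and a buyer may delay his report. From his point of view, the other buyers form the same Poisson process.

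Call $I=\{a,\dots,d\}$ the buyer's *window*. Values given windows are distributed as in Section 2. Let $R^*$ be the optimal revenue when windows are observed. Throughout, replace deadlines by windows and the relation $d\le d'$ by $I\subseteq I'$.

**Proposition 3.** With these replacements, Proposition 1 (i) and Proposition 2 hold for Poisson markets.

Hence the worst-case cost of both timing variables together is the same as that of deadlines alone.

### 5.2 The role of Assumption 1

No constant bound holds if patient buyers may have higher values. Take one buyer and one unit, both present at date 1, with deadline distribution $\pi$ as in Section 4.5. Given $d$, the value (before rescaling) is $2^d$ with probability $1-\varepsilon$, and is otherwise uniform on $\{2,4,\dots,2^T\}$. Posting the price $2^d$ to deadline $d$ gives $R^*\ge(1-\varepsilon)T$.

Now write $Q_d=Q(2^d,d)$ and $U_d=U(2^d,d)$. Constraints (2) and (3) give $U_{d+1}\ge U_d+2^dQ_d$, and so $\sum_d\pi_dU_d\ge\sum_{d<T}Q_d$. Therefore
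$$
\sum_d\pi_d(2^dQ_d-U_d)\le2Q_T\le2 .
$$
No type pays more than $2^T$, so $R\le2+\varepsilon2^T$. With $\varepsilon=2^{-T}$, the ratio $R/R^*$ tends to zero as $T$ grows.

## 6 Concluding Remarks

We have identified the regular distributions for which a seller can always ignore the privacy of deadlines. We have also shown that, when she has no static reason to charge patient buyers more, the worst-case cost of private deadlines is exactly one ninth of her revenue. The guarantee is obtained from the relaxed solution by randomizing each buyer's report separately.

We do not give a formula for the optimal mechanism in a particular market where (5) fails. Moreover, our extremal market uses random supply and finitely many values. The bound of $8/9$ applies to a fixed stock and to regular distributions, but a better constant may hold within those narrower classes.

## References

Deb, R. and M. M. Pai (2013). Ironing in dynamic revenue management: Posted prices and biased auctions. *Proceedings of the ACM-SIAM Symposium on Discrete Algorithms*.

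Elkind, E. (2007). Designing and learning optimal finite support auctions. *Proceedings of the ACM-SIAM Symposium on Discrete Algorithms*.

Fiat, A., K. Goldner, A. R. Karlin, and E. Koutsoupias (2016). The FedEx problem. *Proceedings of the ACM Conference on Economics and Computation*.

Guo, H., W. He, and B. Liu (2022). Learning by consuming: Optimal pricing with endogenous information provision. arXiv:2209.01453.

Hartline, J. D. and B. Lucier (2010). Bayesian algorithmic mechanism design. *Proceedings of the ACM Symposium on Theory of Computing*.

Kakade, S. M., I. Lobel, and H. Nazerzadeh (2013). Optimal dynamic mechanism design and the virtual-pivot mechanism. *Operations Research* 61, 837–854.

Kamae, T., U. Krengel, and G. L. O'Brien (1977). Stochastic inequalities on partially ordered spaces. *Annals of Probability* 5, 899–912.

Last, G. and M. Penrose (2017). *Lectures on the Poisson Process*. Cambridge University Press.

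Mierendorff, K. (2016). Optimal dynamic mechanism design with deadlines. *Journal of Economic Theory* 161, 190–222.

Myerson, R. B. (1981). Optimal auction design. *Mathematics of Operations Research* 6, 58–73.

Myerson, R. B. (1986). Multistage games with communication. *Econometrica* 54, 323–358.

Pai, M. M. and R. Vohra (2013). Optimal dynamic auctions and simple index rules. *Mathematics of Operations Research* 38, 682–697.

Parkes, D. C. and Q. Duong (2007). An ironing-based approach to adaptive online mechanism design in single-valued domains. *Proceedings of the AAAI Conference on Artificial Intelligence*.

Strassen, V. (1965). The existence of probability measures with given marginals. *Annals of Mathematical Statistics* 36, 423–439.

## A Appendix

### A.1 Proof of Lemma 2

A history lists the arrivals, shipments, tickets and assignments so far, with arbitrary real scores allowed. By independence, reported types carry no information about the future, so nothing beyond their tickets is relevant to $\Phi$. The horizon and the action sets are finite. Backward induction, with ties broken uniformly at random, therefore yields a measurable policy $x^*$ that is optimal after every history.

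Fix buyer $i$ and condition on his presence. Let $H$ be the history just before the assignments of date $a_i$, with his ticket deleted. Its distribution under $x^*$ does not depend on his ticket. Given $H$ and the ticket $(z,d)$, the optimal continuation value is
$$
K(H;z,d)=\sup\Big\{z\Pr(i\text{ is served}\mid H)+E\big[\text{total score of others served from }a_i\text{ on}\mid H\big]\Big\}.
$$
The supremum is over continuation plans that do not serve $i$ after date $d$.

This set of plans does not depend on $z$, and it grows with $d$. Hence $K$ is convex in $z$ with slopes in $[0,1]$, and it is nondecreasing in $d$. If $z\le0$, canceling any assignment to $i$ does no harm, so $K$ equals the value $K_0(H)$ of the best plan that never serves him.

The continuation of $x^*$ attains the supremum. Its conditional probability of serving $i$ is therefore a subgradient of $K(H;\cdot,d)$ at $z$. Put $W(z,d)=E[K(H;z,d)-K_0(H)]$. Taking expectations gives (i)–(iii). $\square$

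### A.2 Proof of Proposition 1

*Part (i).* By Lemma 1, it remains to show that $u(v,d)\le u(v,d')$ for $d<d'$.

For each deadline $d$, let $\zeta_d$ be a random variable in $[0,1]$ whose distribution function on $[0,1)$ is the right derivative of $W(\cdot,d)$. Then
$$
W(z,d)=E(z-\zeta_d)^+\qquad\text{for }z\in[0,1].
$$
Let $\chi$ be continuous, convex and nonincreasing on $[0,1]$. Its piecewise linear interpolants have the form $\chi(1)+\sum_j\lambda_j(z_j-c)^+$, with $\lambda_j\ge0$ and $z_j\in(0,1]$, and they converge uniformly to $\chi$. Lemma 2 (iii) thus gives
$$
E\chi(\zeta_d)\le E\chi(\zeta_{d'}). \tag{7}
$$

Since $J(\cdot,d)$ is strictly increasing, $W(\cdot,d)$ is differentiable at $J(y,d)$ for all but countably many $y$. By Lemma 2 (ii), for almost every $y$,
$$
Q(y,d)=\Pr\big(\zeta_d\le J(y,d)\big)=\Pr\big(P(\zeta_d,d)\le y\big).
$$
Integrating, we obtain $u(v,d)=E\big(v-P(\zeta_d,d)\big)^+$.

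The function $\widehat P(\cdot,d')$ is continuous and concave. It attains its maximum of $1$ at $c=1$, so it is nondecreasing. Hence (7) applies to $\chi(c)=(v-\widehat P(c,d'))^+$, and
$$
u(v,d)\le E\chi(\zeta_d)\le E\chi(\zeta_{d'})\le u(v,d').
$$
The first inequality uses (5), and the last uses $\widehat P\ge P$.

*Part (ii).* Suppose that (5) fails at $c$ and $d<d'$. Then there is a random variable $C$, taking at most two values $c_1\le c_2$ in $[0,1]$, such that
$$
EC=c,\qquad EP(C,d')>P(c,d). \tag{8}
$$
The seller has one unit at date 1. Besides the given buyer, there is a rival with value $c_1$ who always shows up. If $C$ is not constant, there is also a rival with value $c_2$ who shows up with probability $\Pr(C=c_2)$. Both have arrival date and deadline $d'$. We identify $C$ with the highest value among the rivals present.

Let $(v,e)$ be the given buyer's type and let $x$ indicate that he is served. Put $\zeta=c$ if $e<d'$ and $\zeta=C$ otherwise, and let $x^0=\mathbf 1\{J(v,e)>\zeta\}$. Under (2), the envelope formula gives $U(v,e)=U(0,e)+u(v,e)$, and the rivals pay at most $E[(1-x)C]$. Moreover, $x$ is independent of $C$ given any $e<d'$. Revenue is therefore at most
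$$
c+E[x(J-\zeta)]-EU(0,e)=c+E(J-\zeta)^+-E\big[|J-\zeta|\,|x-x^0|\big]-EU(0,e).
$$
In Problem (S-R), the seller can use $x^0$ and otherwise sell to the best rival at his value. Hence $R^*=c+E(J-\zeta)^+$.

Suppose that a sequence of mechanisms satisfies (2)–(4) and has revenue tending to $R^*$. Then $U(0,e)\to0$ for every $e$. Since $J\ne\zeta$ almost surely, also $E|x-x^0|\to0$. It follows that
$$
U(1,d)\to1-P(c,d),\qquad U(1,d')\to1-EP(C,d').
$$
By (8), constraint (3) eventually fails. This contradiction shows that $R<R^*$. $\square$

### A.3 Proof of Lemma 3

The isotone functions with values in $[0,1]$ form a convex subset of $L^2(\mu)$. This subset is closed, because a convergent sequence has an almost everywhere convergent subsequence, whose upper limit is isotone. Let $\bar q$ be the projection of $q$ on it.

The function $\beta$ is isotone and $q\le\beta$. Replacing $\bar q$ by $\min\{\bar q,\beta\}$ does not increase its distance from $q$, so we may assume that $\bar q\le\beta$ everywhere.

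Truncation to $[0,1]$ does not increase the distance from $q$ either. Thus $\bar q$ is also closest to $q$ in the convex cone of all bounded isotone functions. Consequently,
$$
\int(q-\bar q)g\,\mathrm d\mu\le0\quad\text{for all bounded isotone }g, \tag{9}
$$
with equality for $g=\bar q$ and for constant $g$. This proves (i).

For (ii), we use the following theorem of Strassen (1965); see also Kamae, Krengel and O'Brien (1977). Let $\nu_1,\nu_2$ be finite Borel measures of equal mass on a compact metric space with a closed partial order. If $\int g\,\mathrm d\nu_1\le\int g\,\mathrm d\nu_2$ for all bounded isotone $g$, then some measure $\gamma$ on $\{(s,s'):s\le s'\}$ has marginals $\nu_1$ and $\nu_2$.

By (9), the theorem applies to $\nu_1=(q-\bar q)^+\mu$ and $\nu_2=(\bar q-q)^+\mu$. Equality in (9) for $g=\bar q$ gives
$$
\int[\bar q(s')-\bar q(s)]\,\mathrm d\gamma=0.
$$
The integrand is nonnegative, so for $\gamma$-almost every pair,
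$$
h:=q(s)\;>\;m:=\bar q(s)=\bar q(s')\;>\;l:=q(s').
$$
Define
$$
\alpha=\frac{m-l}{h-l},\qquad \mathrm d\Gamma=\frac{h-l}{(h-m)(m-l)}\,\mathrm d\gamma .
$$
Then $m=\alpha h+(1-\alpha)l$. The measure $\alpha\Gamma=\gamma/(h-m)$ has first marginal $\mu|_{\{q>\bar q\}}$. The measure $(1-\alpha)\Gamma=\gamma/(m-l)$ has second marginal $\mu|_{\{q<\bar q\}}$. This proves (6) and shows that $\Gamma$ is finite. $\square$

### A.4 Proof of Lemma 4

We have $h-m=(1-\alpha)(h-l)$, $m-l=\alpha(h-l)$ and $h-\alpha l\ge h-l>0$. Hence $\theta,\theta'\in[0,1]$ and $\alpha\theta=(1-\alpha)\theta'$. Substitution gives
$$
(1-\theta)h=l+\theta'(h-l)=\frac{h(m-\alpha l)}{h-\alpha l}=:\kappa .
$$
Let $y=\sqrt{\alpha l/h}\in[0,1)$, so that $\kappa=(m-hy^2)/(1-y^2)$. By the inequality of arithmetic and geometric means,
$$
\frac mh=\alpha+\frac lh-y^2\ge2y-y^2.
$$
Therefore
$$
\begin{aligned}
(1-y^2)(9\kappa-8m)&=m(1+8y^2)-9hy^2\\
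&\ge hy\big[(2-y)(1+8y^2)-9y\big]\\
&=2hy(1-y)(1-2y)^2\;\ge\;0. \qquad\square
\end{aligned}
$$

### A.5 Proof of Lemma 5

Apply Lemma 3 to each buyer. Formula (6) describes a way to generate a ticket with distribution $\mu$. Either the ticket is unpaired and satisfies $q=\bar q$, or a pair is drawn from $\Gamma$ and one of its members is selected with probabilities $\alpha$ and $1-\alpha$.

When a ticket is reported, the seller draws the pair, or its absence, from the conditional distribution given that ticket. This is well defined outside a $\mu$-null Borel set of tickets. She then forms an *entry*, with $\theta$ and $\theta'$ as in Lemma 4:

- An unpaired ticket is entered unchanged.
- The lower member $s$ of a pair is entered as $s'$ with probability $\theta$, and the entry is then marked *void*. Otherwise it is entered unchanged.
- The upper member $s'$ is entered as $s$ with probability $\theta'$, and otherwise unchanged.
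- A ticket $(z,d)$ in the null set is entered as a fixed $(z_0,d_0)$ with $d_0\le d$ and $q(z_0,d_0)\ge\frac89\beta(d)$. Such a ticket exists by the definition of $\beta$.

These draws are independent across buyers. The seller simulates the original policy on the entries, without showing it the marks. A unit assigned to a void entry stays unsold, and any other assigned unit goes to the corresponding buyer. This is feasible: entries are formed on arrival, and the deadline of a non-void entry is no later than the reported one.

Since $\alpha\theta=(1-\alpha)\theta'$, each buyer's entry has the same distribution as his ticket. Entries are independent of each other and of arrivals and supply. An entry $s$ of buyer $i$ is therefore assigned a unit with probability $q_i(s)$.

By Lemma 4, conditional on the pair drawn, either member is served with probability at least $\frac89m$, where $m$ is the common value of $\bar q_i$ on the pair. The bound $\frac89\bar q_i$ also holds for unpaired tickets, and for tickets in the null set because $\bar q_i\le\beta$. Thus the resulting service probability satisfies $\tilde q_i\ge\frac89\bar q_i$ everywhere.

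Finally, the seller honors an assignment to a buyer with ticket $s$ only with probability $\frac89\bar q_i(s)/\tilde q_i(s)$, independently of everything else and without informing the simulated policy. We take this probability to be zero if $\tilde q_i(s)=0$. The service probability is then exactly $\frac89\bar q_i$. $\square$

### A.6 Proof of Proposition 2

*Part (i).* Apply Lemma 5 to $x^*$, and call the resulting policy $\hat x$. Its service probabilities are
$$
Q_i(v,d)=\tfrac89\,\bar q^*_i\big(\varphi_i(v,d),d\big).
$$
They are nondecreasing in $v$ and depend on $v$ only through the score. By Assumption 1, they are nondecreasing in $d$ as well, and hence so is $u_i(v,d)$. The payments of Lemma 1 therefore satisfy (2)–(4) and earn $\Phi(\hat x)$.

Let $\rho_i$ be the probability that buyer $i$ shows up. Lemma 3 (i) with $g(z,d)=z$ yields
$$
\Phi(\hat x)=\frac89\sum_i\rho_i\int z\,\bar q_i^*\,\mathrm d\mu_i\;\ge\;\frac89\sum_i\rho_i\int z\,q_i^*\,\mathrm d\mu_i=\frac89R^*.
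$$

*Part (ii).* Take the market of Section 4.5. We have $p_1=G_1$, and for $k\ge2$,
$$
p_k=(1-\varepsilon)G_k,\qquad v_k=4\varepsilon v_{k-1}.
$$
The virtual values satisfy $J_1=v_1$ and, for $k\ge2$,
$$
p_kJ_k=G_kv_k-G_{k-1}v_{k-1}=3\cdot4^{k-1}.
$$
Thus $J_k=3v_k/(4(1-\varepsilon))<v_k$ for $k\ge2$. Virtual values are positive and increasing in the value, and Assumption 1 holds by independence. For $k<T$, each of the events $\{d=k\}$, $\{d>k\}$, $\{\tau=k\}$ and $\{\tau>k\}$ has probability $2^{-k}$.

**Lower bound on $R^*$.** At each date $t\le\tau$, use the new shipment, as far as it goes, for the buyers with value $v_t$ and deadline $t$ and those with value $v_{t-1}$ and deadline at least $t$. The number of these buyers is binomial with mean at most $nb_t$. The expected number left unserved is therefore $O(\sqrt n)$. Since $R^*=\max\Phi$, for fixed $T$ and $\varepsilon$,
$$
\liminf_{n\to\infty}\frac{R^*}{n}\ge\sum_{k=2}^{T-1}p_kJ_k\big(2^{-k}\cdot2^{1-k}+2^{-k}\cdot2^{-k}\big)=\frac94(T-2). \tag{10}
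$$

**Upper bound on $R$.** Take any mechanism that satisfies (2)–(4), and average $Q$, $M$ and $U$ over the $n$ buyers. The averages satisfy the same linear constraints. Revenue per buyer equals $\sum_k(A_k-N_k)$, where
$$
A_k=p_kv_k\sum_d\pi_dQ(v_k,d),\qquad N_k=p_k\sum_d\pi_dU(v_k,d)\ge0.
$$
Below, the constants in $O(\varepsilon)$ depend only on $T$.

Let $B_k=b_1+\dots+b_k$. For $k\ge2$,
$$
B_{k-1}\le2G_{k-1}=2\varepsilon G_k,\qquad B_k\le(\pi_k+3\varepsilon)G_k.
$$
If $d<k$ or $\tau<k$, a buyer can only be served with a unit that arrived before date $k$. There are at most $nB_{k-1}$ such units. These cases therefore contribute at most $v_kB_{k-1}=O(\varepsilon)$ to $A_k$. For the two extreme levels, we obtain
$$
A_1\le p_1v_1=4,\qquad A_T\le4^T\pi_T^2+O(\varepsilon)=4+O(\varepsilon). \tag{11}
$$

Now fix $k$ with $2\le k\le T-1$. For a buyer drawn uniformly at random, let
$$
\xi=\Pr(\text{served}\mid v=v_k,\ d=k,\ \tau=k),\qquad \eta=\Pr(\text{served}\mid v=v_k,\ d>k,\ \tau=k).
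$$
Feasibility on the event $\{\tau=k\}$ requires $p_k2^{-k}(\xi+\eta)\le B_k$. Hence
$$
\xi+\eta\le1+O(\varepsilon). \tag{12}
$$
Up to date $k$, the seller cannot distinguish $\tau=k$ from $\tau>k$. A buyer of type $(v_k,k)$ is therefore also served with probability $\xi$ given $\tau>k$. Each of the four combinations of $d=k$ or $d>k$ with $\tau=k$ or $\tau>k$ has probability $4^{-k}$, and $p_kv_k\le4^k$. Thus
$$
A_k\le2\xi+\eta+1+O(\varepsilon). \tag{13}
$$
For every $d\ge k$, constraints (3) and (2) give
$$
U(v_{k-1},d)\ge U(v_{k-1},k)\ge(v_{k-1}-v_k)Q(v_k,k)\ge(1-4\varepsilon)\,v_{k-1}\,2^{1-k}\xi .
$$
Since $\Pr(d\ge k)=2^{1-k}$ and $p_{k-1}v_{k-1}\ge(1-\varepsilon)4^{k-1}$, it follows that
$$
N_{k-1}\ge(1-\varepsilon)(1-4\varepsilon)\,\xi. \tag{14}
$$
Inequalities (12)–(14) imply $A_k-N_{k-1}\le2+O(\varepsilon)$. Summing over $k$ and using (11), we find that for every $n$,
$$
\frac Rn\le2(T-2)+8+O(\varepsilon). \tag{15}
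$$
Choose $T$ large, then $\varepsilon$ small, and then $n$ large. By (10) and (15), $R/R^*<\frac89+\delta$. $\square$

### A.7 Proof of Proposition 3

We use two standard facts about Poisson processes (Last and Penrose, 2017). The first is the Mecke formula: the expected sum of a quantity over all points equals the integral, against the intensity, of its expectation for one added point. The second is that independent marking, mapping and deletion of points, and superposition of independent processes, yield Poisson processes with the corresponding intensities.

A buyer with window $I'$ can report only windows that start no earlier than $I'$. A report $I$ gives him a useful unit only if $I\subseteq I'$. Hence (2), nonnegative payments, and monotonicity of $U$ under inclusion together imply incentive compatibility. By the Mecke formula, Lemma 1 holds as before.

*Lemma 2.* Backward induction still defines $x^*$, because the population is finite and has finite mean. Add one buyer with ticket $(z,I)$, where $I$ starts at $a$. Consider the plans that follow $x^*$ on the other buyers before date $a$, are arbitrary from $a$ on, and may serve the added buyer at dates in $I$. Let $W(z,I)$ be the largest expected total score among these plans, minus $\Phi(x^*)$.

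The set of plans does not depend on $z$, and it grows with $I$. For $z\le0$ the largest total is $\Phi(x^*)$, since $x^*$ is optimal without the added buyer. His appearance carries no information about future arrivals or supply. Hence $x^*$, run on the enlarged population, attains the maximum. Properties (i)–(iii) follow as in Section A.1. The proof of Proposition 1 (i) then applies unchanged.

*Lemma 5.* Let $\mu$ be the intensity of tickets. The proof of Lemma 3 holds for any finite measure and any finite partially ordered set $D$, so it applies to windows. We make three changes in Section A.5:

- An entry whose window is narrower than the reported one is submitted when its own window opens.
- A lower member of a pair is deleted with probability $\theta$, instead of becoming a void entry.
- The seller generates void entries from an independent Poisson process with intensity $\int\alpha\theta\,\delta_{s'}\,\mathrm d\Gamma$.

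None of these steps requires foresight. Since $\alpha\theta=(1-\alpha)\theta'$, the entries form a Poisson process with intensity $\mu$. The same is true of the entries that compete with any one added buyer. The service probabilities are therefore those computed in Section A.5, and Proposition 2 (i) follows as before.

*Sharpness.* In the market of Section 4.5, let the number of buyers be Poisson with mean $n$, with all windows starting at date 1. The expected shortfall behind (10) is still $O(\sqrt n)$. By the Mecke formula, (11)–(15) hold with service probabilities taken for an added buyer. This proves Proposition 2 (ii) for Poisson markets. $\square$
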